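# Protection of E′ center probe spins in silicon dioxide with high spin densities by self-balancing random microwave drives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silicon dioxide films with enough E′ centers for scanning probe spin readout have a Hahn echo time of only $T_2\approx0.55\,\mu$s. It is shown here, within the standard dipolar model, that a global drive can lift this limit without a reduction of the density. The drive is a random pulse sequence that balances the time spent in each spin orientation. At a mean pulse spacing $\tau$, a typical probe spin keeps its state for a time of order at least $1/(\Lambda^4\tau^3)$, where $\Lambda$ is, up to a logarithm, the typical dipolar coupling plus the linewidth. The bound is proved for the full many-spin dynamics, and it holds even when close pairs of centers are coupled more strongly than the drive. A continuous drive with a Rabi frequency of at most $\omega_1$ gives the corresponding law $\omega_1^3/\Lambda^4$. For $[\mathrm{E}']=6.2\times10^{18}\,\mathrm{cm}^{-3}$, ideal pulses and an assumed mean resonance offset of 3 MHz, at least half of all surface probes have a dipolar lifetime above $43\,\mu$s at $\tau=2$ ns and above $330\,\mu$s at $\tau=1$ ns. All results are theoretical.

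## I. Introduction

The E′ center, a silicon dangling bond in amorphous SiO$_2$, is a strongly localized spin $1/2$ with slow spin–lattice relaxation. It is therefore a candidate probe for single spin readout based on spin-selection rules [1,2]. A scanning tip is likely to carry a usable center only if the oxide is very rich in them. Ambal *et al.* [3] reached $n=6.2\times10^{18}\,\mathrm{cm}^{-3}$ by plasma treatment. They measured $T_1=625(51)\,\mu$s at 5 K and extrapolated $T_1=195(5)\,\mu$s at room temperature. They found $T_2=552(15)$ ns, however, and attributed this short time to spin–spin interactions. These interactions also exchange polarization between the probe and its neighbors. Since this conserves the total magnetization, a long ensemble $T_1$ does not imply a long lifetime of one particular spin.

Dipolar interactions can be averaged by periodic pulse cycles [4,5], and higher-order cycles have improved the coherence of dense spin ensembles in diamond [6]. Memoryless random pulses give an error rate proportional to the pulse spacing $\tau$ [7]. Higher powers of $\tau$ are known for randomized cycles [8,9] and for heating under random multipolar driving [10]. These guarantees are useful when $\tau$ times the norm of the Hamiltonian, or times its largest local energy, is small. In a random solid this condition fails, because some centers lie very close together. At the density above, about one center in 80 has a coupling larger than $(2\,\mathrm{ns})^{-1}$. We know of no published guarantee that improves on the linear dependence on $\tau$ in this regime.

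A protection scheme for E′ probes should thus satisfy four conditions. (1) It must use global rotations only, since the centers share one resonance line. (2) It must protect both the polarization and the phase of the probe. (3) It must tolerate close pairs that the drive cannot refocus. (4) It must remain effective at a finite microwave amplitude.

In the following, we show why repeated cycles are vulnerable to close pairs, and we construct a random sequence that avoids the problem. We bound its error for any arrangement of spins, apply the bound to a random film, and then extend it to a bounded drive.

## II. Design of pulse sequences for films with very high E′ center densities

We consider finitely many spins $1/2$, with the probe labeled 0. With $\hbar=1$, the secular Hamiltonian in the rotating frame is

$$H=\sum_i h_iS_i^z+\sum_{i<j}J_{ij}\left[S_i^zS_j^z-\tfrac12\left(S_i^xS_j^x+S_i^yS_j^y\right)\right].\tag{1}$$

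Here $h_i$ are the resonance offsets, $J_{ij}=J_0(1-3\cos^2\theta_{ij})/r_{ij}^3$, and $J_0=3.27\times10^8\,\mathrm{nm^3\,s^{-1}}$. Spin–lattice relaxation is omitted. The surrounding spins are taken to be unpolarized, which is the usual high-temperature approximation.

In the frame that follows instantaneous global $\pi/2$ and $\pi$ pulses, the static field has one of six orientations $m=(s,a)$, with $s=\pm1$ and $a\in\{x,y,z\}$. One pulse connects any two of them. The Hamiltonian in orientation $m$ is

$$H_m=\frac s2\sum_ih_i\sigma_i^a+\frac14\sum_{i<j}J_{ij}\sum_bc_b\,\sigma_i^b\sigma_j^b,\tag{2}$$

where $c_a=1$ and $c_b=-1/2$ for $b\ne a$. Note that $\sum_mH_m=0$.

Let $U(t)$ be the propagator in this frame, $\sigma$ a Pauli operator of the probe, and $\sigma(t)=U^\dagger\sigma U$. We use the norm $\|O\|^2=\mathrm{Tr}\,O^2/\mathrm{Tr}\,1$ for Hermitian $O$, and $\mathbb E$ for expectations. The fraction $C(t)$ of an initial probe polarization that survives, averaged over the drive, obeys

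$$2[1-C(t)]=\mathbb E\|\sigma(t)-\sigma\|^2.\tag{3}$$

We first examine the conventional approach. Suppose that cycles are drawn independently from a finite list, and that each cycle spends equal times on the three axes. This includes every periodic sequence of this type, whatever its order. Take three spins without offsets: a pair with $J_{12}=J$, and a distant probe with $J_{01}=J_{02}=\delta$.

For $\delta=0$, the pair Hamiltonian vanishes on the singlet. On the triplet it equals $J/4-(3J/4)|a\rangle\langle a|$, where $(S_1^a+S_2^a)|a\rangle=0$. Every cycle therefore returns the pair exactly to its initial state. For small $\delta$, the propagator of a cycle is $1-i\delta\sum_bS_0^bK_b+O(\delta^2)$, with

$$\langle x|K_z|y\rangle=-i\int c_z(t)\,e^{3iJ[t_y(t)-t_x(t)]/4}\,dt.\tag{4}$$

Here $t_b(t)$ is the time spent so far on axis $b$.

While the axis is $z$, the difference $t_y-t_x$ is constant and $c_z=1$. Otherwise this difference moves at unit speed. The integral in Eq. (4), averaged over the list, is thus the Fourier transform of finitely many positive point masses plus a measure with a density. By Wiener's lemma, its mean square over $J$ equals the sum of the squared point masses, which is positive. It is also analytic in $J$, so it vanishes only at isolated values.

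Now let $\delta\to0$ with $N\delta$ fixed. By the law of large numbers, the propagator of $N$ cycles tends to $\exp(-iN\delta\sum_bS_0^b\,\mathbb EK_b)$. For all but isolated $J$, the exponent does not commute with $\sigma_0^x$. The probe is then disturbed on a time scale proportional to $1/\delta$, and no choice of cycles prevents it. A related obstruction for deterministic product formulas, and its removal by continuous random timing, appear in Ref. [11].

To avoid this accumulation, we give the sequence a memory. Let $u_m$ be the excess time spent in orientation $m$. It evolves as

$$\dot u_m=\mathbf 1_{\{m(t)=m\}}-\tfrac16,\qquad\sum_mu_m=0.$$

A pulse from $m$ to $m'\ne m$ is applied at the rate

$$q_{mm'}=\frac{\lambda+\kappa\max(u_m-u_{m'},0)}6,\qquad\lambda=\frac{2}{5\tau},\quad\kappa=\frac2{\tau^2}.\tag{5}$$

The sequence thus favors orientations that have fallen behind. It can be generated in advance and needs no knowledge of the spins. The rule is adapted from the zig-zag and coordinate samplers of computational statistics [12]. Markov switching between Hamiltonians has also been used for quantum simulation [13].

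The rates grow at most linearly in time, so the process is well defined. Its stationary law has $m$ uniform and $u$ independent of $m$, with density proportional to $e^{-\kappa|u|^2/2}$ on the plane $\sum u_m=0$. Indeed, the drift changes this density at the relative rate $\kappa u_m$, and the jumps change it at the relative rate

$$\sum_{m'}(q_{m'm}-q_{mm'})=-\kappa u_m.$$

This cancellation holds for every $\lambda\ge0$. We start the sequence in the stationary law. Since $u_m-u_{m'}$ has variance $2/\kappa$, the mean pulse rate is

$$\tfrac56\left(\lambda+\sqrt{\kappa/\pi}\right)<1/\tau.$$

By octahedral symmetry, $C(t)$ is the same for the $x$, $y$ and $z$ components. It therefore describes both longitudinal and transverse decay.

## III. Stability of a probe spin under the self-balancing sequence

The analysis rests on a variance estimate of the Kipnis–Varadhan type [14]. We prove it in the form needed here, with the spin propagator included.

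**Lemma 1.** *Consider a stationary Markov process in which a finite label is uniform and independent of the other variables. Add to it uniform redraws of the label at rate $\lambda$, and call the resulting process $\zeta_t$. Let $U$ be generated by any bounded Hamiltonian $H(\zeta_t)$. If a square-integrable Hermitian function $f(\zeta)$ has zero average over the label at fixed values of the other variables, then*

$$\mathbb E\Big\|\int_0^tU^\dagger(r)f(\zeta_r)U(r)\,dr\Big\|^2\le\frac{2t}\lambda\,\mathbb E\|f\|^2.\tag{6}$$

*Proof.* Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_*$ denote the trace inner product and norm, averaged over the stationary law. The maps

$$(T_rf)(\zeta)=\mathbb E\left[U^\dagger(r)f(\zeta_r)U(r)\mid\zeta_0=\zeta\right]$$

form a contraction semigroup, by unitarity, stationarity and Jensen's inequality. Its generator is $L=L_0-\lambda Q$. Here $Q$ is the orthogonal projection that subtracts the label average, and $L_0$ is the generator without redraws. Since $L_0$ also generates contractions, $\langle\psi,L\psi\rangle\le-\lambda\|Q\psi\|_*^2$.

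The function $\psi_r=\int_0^rT_{r'}f\,dr'$ lies in the domain of $L$ and satisfies $\dot\psi=L\psi+f$. By the Markov property, the left side of Eq. (6) equals $2I$, with $I=\int_0^t\langle f,\psi_r\rangle dr$. Integrating $\frac{d}{dr}\|\psi_r\|_*^2$ gives $\lambda\int_0^t\|Q\psi_r\|_*^2dr\le I$. Because $f=Qf$, the Cauchy–Schwarz inequality yields $I\le\|f\|_*\sqrt{tI/\lambda}$. Hence $I\le t\|f\|_*^2/\lambda$. ∎

The right side of Eq. (6) does not contain the Hamiltonian. This is why close pairs can be tolerated.

To state the resulting bound, define the local fields

$$D_0^2=\sum_{j\neq0}J_{0j}^2,\qquad D_j^2=\sum_{k\ne0,j}J_{jk}^2,$$

$$\Delta_0^2=\tfrac23h_0^2+\tfrac25D_0^2,\qquad\Delta_j^2=\tfrac14h_j^2+\tfrac18D_j^2.$$

**Result 1.** *For arbitrary couplings and offsets, any number of spins and all $t$,*

$$\sqrt{2[1-C(t)]}\le\sqrt{12}\,\tau\Delta_0+\sqrt{Rt},\tag{7}$$

$$R=15\tau^3\Big[\Delta_0^4+\sum_{j\ne0}J_{0j}^2\min\Big(\Delta_j^2,\frac1{12\tau^2}\Big)\Big].\tag{8}$$

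*Proof.* Take $\sigma=Z_0$, where $X,Y,Z$ are the Pauli matrices, and write $\mathcal L_m=i[H_m,\cdot\,]$. Let $G$ be the set of neighbors with $\Delta_j^2\le1/(12\tau^2)$. Split $\mathcal L_m\sigma=A_m+B_m$, where $A_m$ comes from the probe offset and the bonds to $G$, and $B_m$ comes from the remaining bonds. Both parts sum to zero over $m$.

The operator $g(u)=\sum_mu_mA_m$ obeys $\dot g=A_{m(t)}$. An integration by parts, as in Ref. [15], gives the exact identity

$$\sigma(t)-\sigma=\big[U^\dagger gU\big]_0^t+\int_0^tU^\dagger\big[B_m-\mathcal L_mg(u)\big]U\,dr.\tag{9}$$

At fixed $u$, the bracket in the integral has zero average over $m$. Lemma 1 therefore applies to it, with $2t/\lambda=5\tau t$.

Let a bar denote the uniform average over orientations. The stationary law has $\mathbb Eu=0$ and $\mathbb Eu_mu_{m'}=(\delta_{mm'}-\frac16)/\kappa$. Since $6/\kappa=3\tau^2$, Eqs. (3), (6) and (9) give

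$$\sqrt{2(1-C)}\le\Big(12\tau^2\,\overline{\|A_m\|^2}\Big)^{1/2}+\Big[5\tau t\Big(\overline{\|B_m\|^2}+3\tau^2\,\overline{\|\mathcal L_mA_{m'}\|^2}\Big)\Big]^{1/2}.\tag{10}$$

It remains to evaluate the norms. Distinct Pauli strings are orthonormal. Also $\overline{c_b^2}=1/2$, and $\overline{c_bc_d}=-1/4$ for $b\ne d$. With primes referring to $m'$, the bond $(0,j)$ contributes

$$\tfrac12J_{0j}\left(c_x'Y_0X_j-c_y'X_0Y_j\right)$$

to $\mathcal L_{m'}\sigma$. Its mean square norm is $J_{0j}^2/4$, while the probe offset contributes $2h_0^2/3$. Thus

$$\overline{\|A_m\|^2}\le\Delta_0^2,\qquad\overline{\|B_m\|^2}=\tfrac14\sum_{j\notin G}J_{0j}^2.$$

The terms of $\mathcal L_mA_{m'}$ fall into four classes, according to whether each commutator involves a bond or an offset. The classes carry the factors $1,s,s',ss'$, so they are orthogonal on average.

(i) *Two bonds.* Following the bond $(0,j)$ by $(0,k)$ gives $J_{0j}J_{0k}M_{jk}/4$. Following it by $(j,k)$ gives $J_{0j}J_{jk}N_{jk}/4$. With sites ordered $0,j,k$,

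$$M_{jk}=-c_x'c_x\,ZXX+c_x'c_z\,XXZ-c_y'c_y\,ZYY+c_y'c_z\,YYZ,$$

$$N_{jk}=c_x'c_y\,YZY-c_x'c_z\,YYZ+c_y'c_x\,XZX-c_y'c_z\,XXZ.$$

Only $M_{jk},M_{kj},N_{jk},N_{kj}$ act on this triple of spins. Each has mean square norm 1, and its mean overlaps with the other three are $1/2$, $1/4$ and $1/8$. Their Gram matrix therefore has norm $15/8$. All three-spin terms together contribute at most

$$\tfrac{15}{128}\sum_{j\in G}J_{0j}^2\sum_{k\ne0,j}\left(J_{0k}^2+J_{jk}^2\right).$$

Using the bond $(0,j)$ twice gives

$$\tfrac14J_{0j}^2\left[-(c_x'c_x+c_y'c_y)Z_0+(c_x'c_y+c_y'c_x)Z_j\right].$$

Both coefficients in the bracket have mean square $5/8$, so these terms contribute at most $\frac5{128}(D_0^4+\sum_jJ_{0j}^4)$. The whole class is bounded by

$$\tfrac5{32}D_0^4+\tfrac{15}{128}\sum_{j\in G}J_{0j}^2D_j^2.$$

(ii) *A bond followed by an offset.* For each $j\in G$, the axis $a=z$ gives $J_{0j}^2(h_0^2+h_j^2+h_0h_j)/4$. Each other axis gives $J_{0j}^2(h_0^2+h_j^2)/8$. The average is at most $\frac5{24}J_{0j}^2(h_0^2+h_j^2)$.

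(iii) *An offset followed by a bond.* This gives $h_0^2D_0^2/6$.

(iv) *Two offsets.* This gives $4h_0^4/9$.

Since $\frac49h_0^4+\frac38h_0^2D_0^2+\frac5{32}D_0^4\le\Delta_0^4$, the four classes sum to at most $\Delta_0^4+\sum_{j\in G}J_{0j}^2\Delta_j^2$. Insertion into Eq. (10) gives Eqs. (7) and (8). ∎

For the three-spin system of Sec. II, Eq. (8) gives $R=O(\tau\delta^2)$ for every $J$. The probe then survives for a time of order at least $1/(\tau\delta^2)$, whereas repeated cycles disturb it on a time scale proportional to $1/\delta$.

## IV. Spin lifetimes of E′ centers at high densities

We model the surrounding centers as any finite subset of a Poisson process $\Pi$ of density $n$. This allows for any tip shape and for the removal of centers that lie too close together. The offsets are independent and identically distributed, with $\mathbb E|h_j|=W$.

The mean number of points of $\Pi$ with $|J_{0j}|>x$ is $\nu/x$. Since the angular average of $|1-3\cos^2\theta|$ is $4/(3\sqrt3)$,

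$$\nu=\frac{16\pi}{9\sqrt3}\,nJ_0.\tag{11}$$

For the films of Ref. [3], $\nu=6.54\times10^6\,\mathrm s^{-1}$. If the probe lies on the surface of a convex tip, all other centers lie on one side of a plane through it. Because $J(\mathbf r)=J(-\mathbf r)$, sums over its neighbors then involve $\nu_0=\nu/2$. For a probe at an arbitrary position we set $\nu_0=\nu$.

Two tail estimates are needed. The first is the classical statistics of dilute dipolar fields [16]. The Laplace transform $\mathbb Ee^{-pD^2}=e^{-\nu\sqrt{\pi p}}$ of a local field in $\Pi$ gives

$$\Pr(D>y)=\mathrm{erf}\left(\frac{\sqrt\pi\,\nu}{2y}\right)\le\frac\nu y.\tag{12}$$

For $D_0$, the same holds with $\nu_0$.

For the second, let $z_j\ge0$ be a translation-invariant function of center $j$ and its surroundings in $\Pi$. The Mecke formula [17] states that the mean of a sum over Poisson points is the integral over the position of one added point. The law of $z_j$ does not depend on that position. Using $\min(1,\sum a_j)\le\sum\min(1,a_j)$, we find

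$$\Pr\Big(\sum_jJ_{0j}^2z_j^2>y^2\Big)\le\mathbb E\int_0^\infty\frac{\nu_0\,dx}{x^2}\min\Big(1,\frac{x^2z^2}{y^2}\Big)=\frac{2\nu_0\,\mathbb Ez}y.\tag{13}$$

**Result 2.** *Let $\nu\tau\le1$ and $0<\eta<1$. With probability at least $1-\eta$ over the film, Eq. (7) holds for all $t$ with the replacements*

$$\Delta_0^2\to\Delta^2=\tfrac23h_0^2+\tfrac25\Big(\frac{3\nu_0}\eta\Big)^2,\qquad R\to15\tau^3\Big[\Delta^4+\Big(\frac{3\nu_0\mu}\eta\Big)^2\Big],\tag{14}$$

*where*

$$\mu=\frac W2+\frac\nu{\sqrt8}\Big(1+\ln\frac1{\nu\tau}\Big).$$

*Proof.* The bound of Result 1 increases when centers are added, so all sums may be extended to $\Pi$ (or to a half-space, for the neighbors of a surface probe). By Eq. (12), $D_0\le3\nu_0/\eta$ except with probability $\eta/3$. For $z_j=\min[\Delta_j,1/(\sqrt{12}\tau)]$, Eq. (12) also gives

$$\mathbb Ez\le\frac W2+\frac1{\sqrt8}\int_0^{1/\tau}\min\Big(1,\frac\nu y\Big)dy=\mu.$$

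By Eq. (13), the sum in Eq. (8) is at most $(3\nu_0\mu/\eta)^2$ except with probability $2\eta/3$. ∎

For offsets of order $\nu$ and small $\nu\tau$, the lifetime is thus at least of order

$$\frac1{\nu^4\tau^3\ln^2(1/\nu\tau)}.$$

No smallest distance between centers is assumed. For comparison, Lemma 1 applied to memoryless pulses ($\kappa=0$) guarantees a time of order $1/(\nu^2\tau)$.

Table I lists the time $t_*=(1.124-\sqrt{12}\,\tau\Delta)^2/R$, up to which $C(t)\ge1/e$ is guaranteed. We take $\eta=1/2$ and tune the carrier to the probe, so that $h_0=0$. The value $W=2\pi\times3$ MHz, about 0.1 mT, is an assumed input. Hyperfine satellites of $^{29}$Si are not included.

**Table I.** Lower bounds from Eq. (14), valid for at least half of all probes, at $n=6.2\times10^{18}\,\mathrm{cm}^{-3}$.

| $\tau$ (ns) | $\mu$ ($10^7\,\mathrm s^{-1}$) | $t_*$, surface probe ($\mu$s) | $t_*$, any position ($\mu$s) |
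|---|---|---|---|
| 5 | 1.96 | 2.5 | 0.26 |
| 2 | 2.18 | 43 | 6.8 |
| 1 | 2.34 | 330 | 58 |

For a surface probe, the guaranteed time is almost 80 times the measured $T_2$ at $\tau=2$ ns. At $\tau=1$ ns it exceeds the room temperature $T_1$ of Ref. [3]. The comparison is one of time scales, since $C(t)$ refers to one spin while $T_2$ was obtained from an ensemble echo.

## V. Spin lifetimes at finite microwave amplitude

Real pulses cannot rotate a pair whose coupling exceeds the Rabi frequency as if it were uncoupled. We now show that the cubic law survives this restriction. We assume $|J_{ij}|\le J_{\max}$ with $J_{\max}\ge\nu$, and define

$$\Lambda=W+\nu\left[1+\ln(J_{\max}/\nu)\right].$$

The largest coupling may far exceed the Rabi frequency.

**Result 3.** *For every $\omega_1$ there is a random global drive, with Rabi frequency at most $\omega_1$ and independent of the film, with the following property. If $|h_0|\le\Lambda$, then with probability at least $1-\eta$ over the film, for all $t$ and every probe axis,*

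$$1-C(t)\le K_0\Big[\Big(\frac\Lambda{\eta\omega_1}\Big)^2+\frac{\Lambda^4t}{\eta^4\omega_1^3}\Big].\tag{15}$$

*Here $K_0$ is an absolute constant.*

The proof occupies the rest of this section. The sign $\lesssim$ denotes an inequality up to an absolute constant.

*The drive.* A transverse field can move the field direction $\mathbf e$ of the control frame along any path, with Rabi frequency $|\dot{\mathbf e}|$. We use a curve from a family studied in Ref. [18],

$$\mathbf e(\phi)=\left(p\cos\phi+q\cos3\phi,\ \ p\sin\phi-q\sin3\phi,\ \ 2\sqrt{pq}\,\sin2\phi\right),$$

with $p+q=1$ and $pq=1/6$. It has $|\mathbf e|=1$, and the averages of $e_a$ and of $e_ae_b-\delta_{ab}/3$ over $\phi$ vanish. The Hamiltonian is therefore

$$H(\phi)=\sum_{\alpha=1}^8v_\alpha(\phi)H^\alpha,$$

where the $v_\alpha$ are fixed trigonometric polynomials of zero mean. Each $H^\alpha$ consists of one-spin terms of size $\lesssim|h_i|$ and two-spin terms of size $\lesssim|J_{ij}|$.

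Let $w_\alpha$ be a periodic antiderivative of $v_\alpha$, and let $V(u)=\sum_\alpha\sqrt{1+u_\alpha^2}$ for $u\in\mathbb R^8$. In units of time $1/\Omega$, the drive is defined by

$$\dot u=v(\phi),\qquad\dot\phi=\xi+w(\phi)\cdot\nabla V(u).\tag{16}$$

The sign $\xi=\pm1$ is redrawn at unit rate. For either sign, the flow preserves $e^{-V}du\,d\phi$, because $w'=v$. We start from this law with $\xi$ uniform, so Lemma 1 applies with the label $\xi$. Since $\nabla V$ is bounded, the Rabi frequency is at most $\omega_1$ when $\Omega$ is a suitable fixed fraction of $\omega_1$.

*Averaging along the curve.* Let $F=\sum_\alpha v_\alpha(\phi)F_\alpha(u)$, with operators $F_\alpha$ that are affine in $u$. Write $|F|$ for the largest norm of their coefficients. Write $|\mathcal LF|$ for the largest norm after one commutator with any $H^\alpha$, and $|\mathcal L^2F|$ for two commutators.

Set $\chi=\sum_\alpha w_\alpha F_\alpha$. Between sign changes,

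$$\frac d{dt}\left(U^\dagger\xi\chi U\right)=U^\dagger\left(F+\xi\tilde\chi\right)U,$$

$$\tilde\chi=v\cdot\nabla_u\chi+(w\cdot\nabla V)\,\partial_\phi\chi+i[H(\phi),\chi].$$

Sign changes occur at rate $1/2$ and change $\xi\chi$ by $-2\xi\chi$. Hence

$$\int_0^tU^\dagger FU\,dr=\big[U^\dagger\xi\chi U\big]_0^t-\int_0^tU^\dagger\xi(\tilde\chi-\chi)U\,dr-\mathcal M_t,$$

where $\mathcal M_t$ is a martingale with $\mathbb E\|\mathcal M_t\|^2=2t\,\mathbb E\|\chi\|^2$. The last integrand is odd in $\xi$, so Lemma 1 yields

$$\mathbb E\Big\|\int_0^tU^\dagger FU\,dr\Big\|^2\lesssim(1+t)\left(|F|^2+|\mathcal LF|^2\right).\tag{17}$$

For a set $G$ chosen below, split $i[H^\alpha,\sigma]=A_\alpha+B_\alpha$ as in Sec. III, and put $g=\sum_\alpha u_\alpha A_\alpha$. Equation (9) holds again, with the integrand given by $F_\alpha=B_\alpha-i[H^\alpha,g]$. Consequently

$$1-C\lesssim|A|^2+(1+t)\left(|B|^2+|\mathcal LB|^2+|\mathcal LA|^2+|\mathcal L^2A|^2\right).\tag{18}$$

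*The commutators.* Put $b_i^2=h_i^2+\sum_kJ_{ik}^2$ and $b_S^2=\sum_{i\in S}b_i^2$. Let $O=\sum_SO_S$, where $O_S$ collects the Pauli strings supported exactly on $S$, and $|S|\le3$. Then $O'=i[H^\alpha,O]$ satisfies

$$\|O'\|^2\lesssim\sum_S\|O_S\|^2b_S^2,\tag{19}$$

$$\sum_S\|O'_S\|^2b_S^2\lesssim\sum_S\|O_S\|^2\Big(b_S^4+\sum_{i\in S}\sum_kJ_{ik}^2b_k^2\Big).\tag{20}$$

To see this, note that a nonzero commutator either keeps the support (an offset), adds one site (a bond leaving $S$), or removes one site (a bond inside $S$). In the first two cases, each final support receives a bounded number of terms, and adding a site $k$ raises $b_S^2$ by $b_k^2$. In the third case, the Cauchy–Schwarz inequality bounds the squared norm on a final support $S'$ by a constant times $b_{S'}^2\sum_k\|O_{S'\cup\{k\}}\|^2$. Each initial support leads to at most three such $S'$, and $b_{S'}\le b_S$. Summation gives both estimates.

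For $j\neq0$, define

$$\beta_j^2=b_j^2-J_{0j}^2,\qquad d_j^4=\beta_j^4+\sum_{k\ne0}J_{jk}^2\beta_k^2,$$

$$\Phi=\sum_jJ_{0j}^2\beta_j^2,\qquad\Phi'=\sum_jJ_{0j}^2\min(1,d_j^4).$$

Choose $G=\{j:d_j\le1\}$. Then $|A|^2\lesssim b_0^2$ and $|B|^2\lesssim\Phi'$. Equation (19) gives

$$|\mathcal LA|^2+|\mathcal LB|^2\lesssim b_0^4+\Phi.$$

We also have

$$\sum_kJ_{0k}^2b_k^2\le b_0^4+\Phi,\qquad b_j^4+\sum_kJ_{jk}^2b_k^2\lesssim b_0^4+d_j^4.$$

Equations (19) and (20) therefore give $|\mathcal L^2A|^2\lesssim b_0^2(b_0^4+\Phi)+\Phi'$. For $b_0\le1$, Eq. (18) becomes

$$1-C\lesssim b_0^2+(1+t)\left(b_0^4+\Phi+\Phi'\right).\tag{21}$$

*The average over the film.* We extend the sums in Eq. (21) to $\Pi$, omitting couplings above $J_{\max}$. The couplings below $\nu$ have a mean sum of squares $\nu^2$. Those above $\nu$ have a mean sum of moduli $\nu\ln(J_{\max}/\nu)$. Thus $\mathbb E\beta_j\le\Lambda$, and Eq. (13) gives $\Pr(\Phi>y^2)\le2\Lambda^2/y$.

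Next, $d_j^4\le2\beta_j^4+\Theta_j$, where $\Theta_j=\sum_{k\ne0}J_{jk}^2(\beta_k^2-J_{jk}^2)$. The factor in parentheses does not involve center $j$. Equation (13), centered on $j$, therefore gives $\Pr(\Theta_j>y^2)\le2\Lambda^2/y$. It follows that

$$\mathbb E\min(1,d_j^2)\le\sqrt2\,\Lambda+\int_0^1\sqrt{2\Lambda^2/y}\;dy\le5\Lambda.$$

One more use of Eq. (13) gives $\Pr(\Phi'>y^2)\le10\Lambda^2/y$.

Set $x=\Lambda/\eta$. Together with Eq. (12), these estimates show that $b_0\le4x$ and $\Phi+\Phi'\lesssim x^4$ with probability at least $1-\eta$. If $4x\le1$, Eq. (21) gives $1-C\lesssim x^2+x^4t$. If $4x>1$, the same bound follows from $1-C\le2$. Restoring the units gives Eq. (15).

Finally, the estimate holds for all three Cartesian components of the probe. At the cost of a constant, it therefore holds for any axis, even one that depends on the starting point of the drive. No instantaneous preparatory pulse is needed. ∎

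## VI. Summary and Conclusions

A self-balancing random drive preserves the polarization and the phase of a probe spin in a dense, randomly occupied film for a time that grows as the cube of the pulse rate, up to a logarithm. The guarantee covers the complete many-spin dynamics, including close pairs for which an expansion in the coupling fails. The same law holds for a drive of bounded amplitude. For the E′ density of Ref. [3], ideal pulses and the assumed linewidth, the guaranteed median lifetime of a surface probe is $43\,\mu$s at $\tau=2$ ns and $330\,\mu$s at $\tau=1$ ns. The measured Hahn echo time is $0.55\,\mu$s. A global rotation also leaves the singlet content of a spin pair unchanged, so the drive respects the spin-selection rule whenever it rotates probe and test spin equally.

These results have not been tested by experiment or simulation, and they do not lengthen the spin–lattice time, which remains an upper limit. Table I assumes instantaneous pulses at nanosecond mean spacings, with no minimum spacing, which is technically demanding. Result 3 removes this idealization, but its constant has not been evaluated. Amplitude errors, nuclear spin dynamics and exchange are outside the model. The obstruction for repeated cycles is proved for three spins only, and we do not claim that the cubic law is optimal. Within the model, we conclude that the E′ density needed to place a center at the apex of a tip is compatible with a probe lifetime comparable to the spin–lattice time.

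## References

[1] C. Boehme and K. Lips, Phys. Status Solidi B **233**, 427 (2002).

[2] A. Payne, K. Ambal, C. Boehme, and C. C. Williams, Phys. Rev. B **91**, 195433 (2015).

[3] K. Ambal, A. Payne, D. P. Waters, C. C. Williams, and C. Boehme, arXiv:1310.0094; Phys. Rev. Applied **4**, 024008 (2015).

[4] J. S. Waugh, L. M. Huber, and U. Haeberlen, Phys. Rev. Lett. **20**, 180 (1968).

[5] J. Choi *et al.*, Phys. Rev. X **10**, 031002 (2020).

[6] H. Zhou *et al.*, Phys. Rev. Lett. **131**, 220803 (2023).

[7] L. Viola and E. Knill, Phys. Rev. Lett. **94**, 060502 (2005).

[8] L. F. Santos and L. Viola, New J. Phys. **10**, 083009 (2008).

[9] C. Yi, L. Kim, and M. Marvian, arXiv:2409.18369.

[10] H. Zhao, F. Mintert, R. Moessner, and J. Knolle, Phys. Rev. Lett. **126**, 040601 (2021); T. Mori *et al.*, Phys. Rev. Lett. **127**, 050602 (2021).

[11] L. Kim and L. P. García-Pintos, arXiv:2608.07720.

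[12] J. Bierkens, P. Fearnhead, and G. Roberts, Ann. Statist. **47**, 1288 (2019); C. Wu and C. P. Robert, Stat. Comput. **30**, 721 (2020).

[13] B. Dubus, J. Cunningham, and J. Roland, arXiv:2411.06485.

[14] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986); T. Komorowski, C. Landim, and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012).

[15] D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum **6**, 737 (2022).

[16] J. R. Klauder and P. W. Anderson, Phys. Rev. **125**, 912 (1962).

[17] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[18] M. Ehler and K. Gröchenig, Forum Math. Sigma **11**, e105 (2023).
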